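\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ab}{Ab}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Root bounds for the multivariate finite free convolution]
{Root bounds for the multivariate finite free convolution and the
submodularity conjecture of Leake and Ryder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26C10; Secondary 30C15, 32A60, 15A42, 46L54}


\keywords{real stable polynomials, finite free convolution, points above
the roots, barrier method, Horn inequalities}

\begin{abstract}
We settle the conjecture of Leake and Ryder that the region above the roots
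of a real stable polynomial is submodular under the multivariate finite free
convolution. In two or more variables the conjecture fails in every degree
other than $(1,1)$. It holds in all degrees, however, when the polynomial
common to its four terms is a product of one-variable polynomials. This
extends the largest-root inequality of Marcus, Spielman and Srivastava to
several variables, and it gives a barrier bound that is independent of the
number of variables and asymptotically sharp in the degree. The proof rests
on a decomposition of stable polynomials into shifted monomials. We also
disprove the conjecture of Leake and Ryder that every valid 4-tuple of index
sets comes from a Horn triple.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the location of the zeros of the finite free convolution
\begin{equation}\label{conv}
(p\boxplus q)(x)=\frac{1}{\gamma !}\sum_{0\leq\mu\leq\gamma}
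(\partial^{\mu}p)(x)\,(\partial^{\gamma-\mu}q)(0)
\end{equation}
of real stable polynomials in $x_1,\ldots,x_d$ of degree at most $\gamma_i$
in $x_i$. The role of the largest zero is played by the set of points above
the roots,
\begin{equation}\label{ab}
\Ab(p)=\{a\in\R^d \mid p(a+y)\neq 0 \text{ for all } y\in\R_{>0}^d\}.
\end{equation}
For $d=1$ the operation \eqref{conv} is Walsh's convolution \cite{walsh}, and
$\Ab(p)$ is the half-line starting at the largest zero $\lambda_1(p)$.

Marcus, Spielman and Srivastava proved an inequality for the largest zero of
the one-variable convolution \cite{mss:finite} and used it to construct
bipartite Ramanujan graphs of all sizes \cite{mss:four}. Leake and Ryder
\cite{lea-ryd} recognized it as an instance of the submodular inequality
\begin{equation}\label{LRone}
\lambda_1(p\boxplus q\boxplus r)+\lambda_1(r)\leq
\lambda_1(p\boxplus r)+\lambda_1(q\boxplus r),
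\end{equation}
which they proved for all real-rooted $p,q,r$. With the Kadison--Singer and
paving problems in mind \cite{mss:two,lea-rav}, they singled out the effect
of the multivariate convolution on zeros as a central open question, and they
conjectured \cite[Section~3]{lea-ryd} that
\begin{equation}\label{LR}
\Ab(p\boxplus r)+\Ab(q\boxplus r)\;\subset\;
\Ab(p\boxplus q\boxplus r)+\Ab(r)
\end{equation}
for all real stable $p,q,r$ (the sums are Minkowski sums). They refuted a
different and more refined conjecture about barrier potentials, but left
\eqref{LR} open.

We show that for $d\geq 2$ the inclusion \eqref{LR} is false in every degree
$\gamma\neq(1,1)$. We also show that it is true for all $d$, $\gamma$, $p$ and
$q$ as soon as
\begin{equation}\label{prod}
r(x)=r_1(x_1)\cdots r_d(x_d).
\end{equation}
In root bounds $p$ and $q$ are the data, whereas $r$ is an auxiliary
polynomial that one is free to choose. The case \eqref{prod} is therefore
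enough to extend the Marcus--Spielman--Srivastava inequality to any number of
variables. It follows from a general principle: an inclusion
$\Ab(p\boxplus r)\subset\Ab(p\boxplus s)$ holds for all stable $p$ once it
holds for monomials.

The results are stated in Section~\ref{sec2}. Section~\ref{sec3} discusses
their sharpness and their relation to earlier work. The proofs are given in
Section~\ref{sec4}, and an appendix verifies the standard properties of the
sets \eqref{ab} that they use.

\begin{note}
Throughout, $\gamma=(\gamma_1,\ldots,\gamma_d)$ is a vector of positive
integers and multi-index notation is in force. We count the zero polynomial
as stable and put $\Ab(0)=\R^d$. The factor $1/\gamma!$ in \eqref{conv},
which is absent from the multivariate definition in \cite{lea-ryd}, has no
effect on the sets \eqref{ab}.
\end{note}

\section{Points above the roots of a convolution}\label{sec2}
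This section contains the definitions and the statements. Their proofs are
postponed to Section~\ref{sec4}.

\subsection{Definitions and basic properties}\label{sec2.1}
Let $\cP_\gamma$ be the space of real polynomials of degree at most $\gamma_i$
in $x_i$ ($i=1,\ldots,d$), and let $\mathbb{H}$ be the open upper half-plane.

\begin{definition}
A polynomial in $\cP_\gamma$ is {\em stable} if it has no zeros in
$\mathbb{H}^d$ or vanishes identically. It is {\em monic} if the coefficient
of $x^\gamma$ equals one.
\end{definition}

Stability is preserved by differentiation, by real translations, by giving a
variable a real value, and by limits in $\cP_\gamma$ (see \cite{wagner}). For
a stable $f\neq 0$ we have the following facts (see the appendix).
\begin{itemize}
\item[P.1] The set $\Ab(f)$ is nonempty, closed and convex. A point $a$
belongs to it iff $f(a+t\mathbf{1})\neq 0$ for all $t>0$, where
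$\mathbf{1}=(1,\ldots,1)$.
\item[P.2] A point $a$ belongs to $\Ab(f)$ iff the nonzero Taylor coefficients
of $f$ at $a$ all have the same sign. This sign does not depend on $a$.
\end{itemize}

The convolution \eqref{conv} satisfies
\begin{equation}\label{add}
(p\boxplus q)(x+y)=\frac{1}{\gamma !}\sum_{0\leq\mu\leq\gamma}
(\partial^{\mu}p)(x)\,(\partial^{\gamma-\mu}q)(y),
\end{equation}
because the right-hand side is annihilated by each
$\partial/\partial x_i-\partial/\partial y_i$. It is commutative and
associative, it has $x^\gamma$ as its unit, and it commutes with derivatives
and translations. In particular
\begin{equation}\label{mono}
(x+a)^\mu\boxplus f=\frac{\mu !}{\gamma !}\,(\partial^{\gamma-\mu}f)(x+a),
\qquad 0\leq\mu\leq\gamma,\quad a\in\R^d .
\end{equation}
Finally, the convolution of two stable polynomials is stable
\cite[Section~3]{lea-ryd}. Indeed, by the theorem of Borcea and Br\"and\'en
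\cite{bor-bra:lee-yang}, a linear operator $T$ on $\cP_\gamma$ preserves
stability if its symbol $T[(x+y)^\gamma]$ is stable in $(x,y)$, and the symbol
of $p\mapsto p\boxplus q$ is $q(x+y)$.

\subsection{Decomposition and comparison}\label{sec2.2}
The first theorem writes a stable polynomial as a positive combination of
shifted monomials, in a way that is adapted to a given convolution.

\begin{theorem}[Decomposition]\label{decthm}
Let $p,r\in\cP_\gamma$ be stable, with $r$ monic, and suppose that
$p\boxplus r$ has nonnegative coefficients. Then $p$ is a finite sum
\begin{equation*}
p(x)=\sum_j c_j\,(x+a_j)^{\mu_j}
\end{equation*}
with $c_j>0$, $0\leq\mu_j\leq\gamma$ and
$a_j\in\Ab(\partial^{\gamma-\mu_j}r)$.
\end{theorem}

By \eqref{mono} and P.2, the condition on $a_j$ says that each term again has
nonnegative coefficients after convolution with $r$. This allows one to decide
when one convolution dominates another.

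\begin{theorem}[Comparison]\label{compthm}
Let $r,s\in\cP_\gamma$ be stable, with $r$ monic. Then
\begin{equation*}
\Ab(p\boxplus r)\subset\Ab(p\boxplus s)\quad
\text{for all stable } p\in\cP_\gamma
\end{equation*}
if and only if $\Ab(\partial^\mu r)\subset\Ab(\partial^\mu s)$ for all
$0\leq\mu\leq\gamma$.
\end{theorem}

\subsection{Submodularity and root bounds}\label{sec2.3}
The same reduction applies to inclusions that involve two arbitrary
polynomials.

\begin{theorem}[Submodularity: criterion]\label{critthm}
Let $r\in\cP_\gamma$ be monic and stable, and let $c\in\R^d$. Then
\begin{equation}\label{corner}
\Ab(p\boxplus r)+\Ab(q\boxplus r)\subset\Ab(p\boxplus q\boxplus r)+c
\end{equation}
holds for all stable $p,q\in\cP_\gamma$ if and only if
\begin{equation}\label{crit}
\Ab(\partial^\mu r)+\Ab(\partial^\nu r)\subset\Ab(\partial^{\mu+\nu}r)+c
\quad\text{whenever}\quad \mu+\nu\leq\gamma .
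\end{equation}
\end{theorem}

For products the criterion can be checked one variable at a time.

\begin{theorem}[Submodularity: product case]\label{prodthm}
Let $r$ be of the form \eqref{prod}, with $r_i$ real-rooted of degree
$\gamma_i$. Then \eqref{LR} holds for all stable $p,q\in\cP_\gamma$. More
generally, for stable $p_1,\ldots,p_m\in\cP_\gamma$,
\begin{equation}\label{many}
\sum_{1\leq l\leq m}\Ab(p_l\boxplus r)\;\subset\;
\Ab(p_1\boxplus\cdots\boxplus p_m\boxplus r)+(m-1)c,
\end{equation}
where $c=(\lambda_1(r_1),\ldots,\lambda_1(r_d))$.
\end{theorem}

For $\alpha\in\R_{\geq 0}^d$ put
$U_\alpha=(1-\alpha_1\partial_1)\cdots(1-\alpha_d\partial_d)$. This operator
is convolution with the product of the polynomials
$x_i^{\gamma_i-1}(x_i-\gamma_i\alpha_i)$, so we obtain the following.

\begin{corollary}[Multivariate Marcus--Spielman--Srivastava
inequality]\label{msscor}
For stable $p,q\in\cP_\gamma$ and $\alpha\in\R_{\geq 0}^d$,
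\begin{equation*}
\Ab(U_\alpha p)+\Ab(U_\alpha q)\;\subset\;
\Ab\bigl(U_\alpha(p\boxplus q)\bigr)
+(\gamma_1\alpha_1,\ldots,\gamma_d\alpha_d).
\end{equation*}
\end{corollary}

The next result involves only the barrier potentials
$\Phi_i^p=\partial_i p/p$. We write $t_+=\max(t,0)$.

\begin{theorem}[Barrier bound]\label{barthm}
Let $p_1,\ldots,p_m\in\cP_\gamma$ be stable and let $\varphi\in\R_{>0}^d$.
Suppose that $p_l$ is positive on $a_l+\R_{\geq 0}^d$ and that
$\Phi_i^{p_l}(a_l)\leq\varphi_i$, for all $l$ and $i$. Then
\begin{equation*}
a_1+\cdots+a_m-\sigma\in\Ab(p_1\boxplus\cdots\boxplus p_m),
\qquad\text{where}\quad
\sigma_i=\frac{\bigl(\sqrt{(m-1)\gamma_i}-\sqrt{m}\,\bigr)_+^2}{\varphi_i}.
\end{equation*}
\end{theorem}

The shift $\sigma_i$ depends neither on $d$ nor on the degrees and potentials
in the other variables.

\subsection{Counterexamples}\label{sec2.4}
Without a restriction on $r$, the inclusion \eqref{LR} survives only in the
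smallest cases.

\begin{theorem}[Classification of degrees]\label{classthm}
The inclusion \eqref{LR} holds for all monic stable $p,q,r\in\cP_\gamma$ if and
only if $d=1$ or $\gamma=(1,1)$. For $\gamma=(2,1)$ it is violated by
\begin{equation}\label{example}
p=x(xy-2),\qquad q=(x^2-3)y,\qquad r=(x+1)\bigl((x-1)y-4\bigr).
\end{equation}
\end{theorem}

Our last statement concerns interior zeros in one variable. Let $d=1$ and
$\gamma=n$, and let $\lambda_1\geq\cdots\geq\lambda_n$ denote the zeros of a
real-rooted polynomial or the eigenvalues of a Hermitian matrix. Following
\cite{lea-ryd}, call a 4-tuple $(I,L,J,K)$ of subsets of $\{1,\ldots,n\}$
{\em valid} if
\begin{equation*}
\sum_{i\in I}\lambda_i(p\boxplus q\boxplus r)+\sum_{l\in L}\lambda_l(r)\leq
\sum_{j\in J}\lambda_j(p\boxplus r)+\sum_{k\in K}\lambda_k(q\boxplus r)
\end{equation*}
for all real-rooted $p,q,r$ of degree $n$. Call $(I,J,K)$ a {\em Horn triple}
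if $\sum_{I}\lambda_i(A+B)\leq\sum_{J}\lambda_j(A)+\sum_{K}\lambda_k(B)$ for
all Hermitian $n\times n$ matrices $A,B$. It is conjectured in
\cite[Section~2]{lea-ryd} that $(I,J,K)$ is a Horn triple whenever $(I,L,J,K)$
is valid.

\begin{theorem}[Inequalities beyond Horn's]\label{hornthm}
Let $n\geq 4$, $I=L=J=\{n-1,n\}$ and $K=\{1,\lfloor n/2\rfloor+1\}$. Then
$(I,L,J,K)$ is valid, but $(I,J,K)$ is not a Horn triple.
\end{theorem}

\section{Comments}\label{sec3}

\subsection{The special case $d=1$}\label{sec3.1}
For real-rooted $r$ and $s$ of degree $n$, Theorem~\ref{compthm} says that
$\lambda_1(p\boxplus s)\leq\lambda_1(p\boxplus r)$ for all nonconstant
real-rooted $p\in\cP_n$ exactly when
$\lambda_1(s^{(j)})\leq\lambda_1(r^{(j)})$ for $j=0,\ldots,n-1$. The criterion
\eqref{crit} with $c=\lambda_1(r)$ becomes
\begin{equation}\label{schur}
\lambda_1(r^{(j+k)})+\lambda_1(r)\leq\lambda_1(r^{(j)})+\lambda_1(r^{(k)}),
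\qquad j+k<n .
\end{equation}
This follows from a classical theorem of Schur \cite{schur}, according to
which the largest zeros of the successive derivatives form a concave sequence.
Thus \eqref{LRone} is a consequence of Schur's theorem. Our proofs use neither
\eqref{LRone} nor the inequality of \cite{mss:finite}.

\subsection{Sharpness of the barrier bound}\label{sec3.2}
For $m\geq 2$ the shift in Theorem~\ref{barthm} satisfies
\begin{equation*}
\sigma_i=\frac{(m-1)\gamma_i}{\varphi_i}\bigl(1-O(\gamma_i^{-1/2})\bigr),
\end{equation*}
with an absolute implied constant. The leading term is the one suggested by
the additivity of the $R$-transform in free probability. The factor $m-1$
cannot be replaced by a larger constant, even for $d=1$. To see this, let each
$p_l$ be the Hermite polynomial $\exp(-\partial^2/(2mn))\,x^n$. As
$n\to\infty$ its zeros follow the semicircle law of variance $1/m$, and the
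largest one tends to $2/\sqrt m$. At $a_l=1+1/m$ the potential is therefore
$n(1+o(1))$. The convolution of the $p_l$ is $\exp(-\partial^2/(2n))\,x^n$,
whose largest zero tends to $2=a_1+\cdots+a_m-(m-1)$.

At the other extreme, for $\gamma=(1,\ldots,1)$, convolution with a product
\eqref{prod} is a translation. Theorems~\ref{prodthm} and~\ref{barthm} then
reduce to the triangle inequality $\Ab(p)+\Ab(q)\subset\Ab(p\boxplus q)$ of
\cite{lea-ryd}. In particular, we claim no new paving bound.

\subsection{An example that is not a product}\label{sec3.3}
Theorem~\ref{critthm} reaches beyond \eqref{prod}. Take $\gamma=(2,2)$,
$r=xy(xy+x+y)$ and $c=0$. Here $\Ab(r)=\R_{\geq 0}^2$, and
\begin{gather*}
\partial_x r=y\bigl((2x+1)(y+1)-1\bigr),\qquad
\partial_x\partial_y r=(2x+1)(2y+1)-1,\\
\partial_x^2r=2y(y+1),\qquad \partial_x^2\partial_y r=2(2y+1).
\end{gather*}
All cases of \eqref{crit} can be read off from these formulas and their
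mirror images, except $\{\mu,\nu\}=\{(1,0),(0,1)\}$. That case amounts to
\begin{equation*}
\Bigl(\frac{1}{1+u}+2v\Bigr)\Bigl(\frac{1}{1+v}+2u\Bigr)\geq 1
\qquad (u,v\geq 0),
\end{equation*}
which is clear after multiplication by $(1+u)(1+v)$. Hence \eqref{LR} holds
for this $r$ and all stable $p,q$.

\subsection{Notes}\label{sec3.4}
{\em i. Splitting.}
The idea of writing a polynomial as a sum of one of the same degree and one of
lower degree, while keeping control of a largest zero, is the pinching
argument of \cite{mss:finite}, which was adapted in \cite{lea-ryd}. Pinching
moves two individual zeros, and so it relies on the factorization of
polynomials in one variable. Lemma~\ref{splitlem} below uses a polar derivative
instead, and this is what makes several variables accessible. The
monotonicity in Lemma~\ref{ratiolem} is of the kind familiar from the barrier
method \cite{mss:two}.

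{\em ii. Multivariate bounds.}
Leake and Ryder report that an unpublished paper of Br\"and\'en and Marcus
contains a multivariate analogue of the Marcus--Spielman--Srivastava bound,
which they expect to follow from \eqref{LR}. We have not seen that work, and it
may overlap with Corollary~\ref{msscor} or Theorem~\ref{barthm}. The conjecture
refuted in \cite[Section~3.1]{lea-ryd}, which Ravichandran had also considered,
concerns multiaffine polynomials and asserts bounds on the potentials of
$p\boxplus q$. Theorem~\ref{barthm} is a substitute for it in higher degree,
with a conclusion about $\Ab(p\boxplus q)$ only.

{\em iii. One-variable inequalities.}
Other recent inequalities for the finite free convolution can be found in
\cite{gar-sri-sti,kun-spi-yu}. Leake and Ryder also conjectured that
$(I,I,J,K)$ is valid for every Horn triple $(I,J,K)$. That conjecture goes in
the direction opposite to the one refuted by Theorem~\ref{hornthm}, and it is
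not decided here.

\section{Proofs}\label{sec4}
The positive results are obtained by finding the extreme rays of a convex cone
spanned by stable polynomials. The counterexamples are independent of this
and are checked by direct computation.

\subsection{Decomposition and comparison}\label{sec4.1}
Fix a monic stable $r\in\cP_\gamma$ and write $Rf=f\boxplus r$. By
\eqref{conv}, $R$ is a differential operator with constant coefficients and
constant term one. Hence it is invertible on $\cP_\gamma$ and commutes with
each $\partial_i$. It also preserves the stability of polynomials
$g(x)+wh(x)$ in the $d+1$ variables $(x,w)$, with $g,h\in\cP_\gamma$, since on
these it acts as convolution with $r(x)w$ in degree $(\gamma,1)$. Put
\begin{equation*}
\mathcal{K}=\{f\in\cP_\gamma \mid Rf \text{ has nonnegative coefficients}\}.
\end{equation*}

\begin{lemma}\label{ratiolem}
Let $g(x)+wh(x)$ be stable, where $h\neq 0$ has nonnegative coefficients. Then
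$g/h$ is nondecreasing in each variable on $\R_{>0}^d$. If moreover $g\geq 0$
on $\R_{>0}^d$, then $g$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
The polynomial $h$ is stable, being the $w$-derivative of $g+wh$. For
$x\in\mathbb{H}^d$ the zero $w=-g(x)/h(x)$ does not lie in $\mathbb{H}$, so
$\operatorname{Im}(g/h)\geq 0$ on $\mathbb{H}^d$. For $x,v\in\R_{>0}^d$ we have
$h(x)>0$ and, as $\varepsilon\downarrow 0$,
\begin{equation*}
0\leq\operatorname{Im}\,(g/h)(x+\mathrm{i}\varepsilon v)
=\varepsilon\, v\cdot\nabla(g/h)(x)+O(\varepsilon^2).
\end{equation*}
Since $v$ is arbitrary, all partial derivatives of $g/h$ at $x$ are
nonnegative. If $g\geq 0$ on $\R_{>0}^d$, then $g+wh$ is positive on
$\R_{>0}^{d+1}$. By P.2 its coefficients are then nonnegative.
\end{proof}

\begin{lemma}[Splitting]\label{splitlem}
Let $u\in\mathcal{K}$ be stable and of degree $k\geq 1$ in $x_i$. Then there is
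a $\zeta\in\R$ such that both terms on the right-hand side of
\begin{equation}\label{split}
ku=\bigl(ku-(x_i-\zeta)\partial_iu\bigr)+(x_i-\zeta)\partial_iu
\end{equation}
are stable and belong to $\mathcal{K}$.
\end{lemma}

\begin{proof}
Consider
\begin{equation*}
F_1(x,w)=ku-(x_i-w)\partial_iu,\qquad F_2(x,w)=(x_i+w)\partial_iu .
\end{equation*}
Clearly $F_2$ is stable. The stability of $F_1$ is Laguerre's theorem on polar
derivatives, and we recall the argument. Fix $x\in\mathbb{H}^d$. As a
polynomial in its $i$th variable, $u$ then has degree exactly $k$ (because
$\partial_i^ku$ is stable and nonzero), and its zeros $z_1,\ldots,z_k$ lie in
the closed lower half-plane. So the numbers $x_i-z_j$ lie in the half-plane
$\{z\mid\operatorname{Im}z\geq\operatorname{Im}x_i\}$. The image of this
half-plane under $z\mapsto 1/z$ is a closed disc with one boundary point
removed. This set is convex, so it contains
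$\partial_iu/(ku)=k^{-1}\sum_j(x_i-z_j)^{-1}$. Therefore
$\operatorname{Im}(ku/\partial_iu-x_i)\geq 0$, and $F_1(x,w)\neq 0$ for
$w\in\mathbb{H}$.

It follows that $RF_1=g_1+wh$ and $RF_2=g_2+wh$ are stable, where
\begin{equation*}
g_1=R(ku-x_i\partial_iu),\qquad g_2=R(x_i\partial_iu),\qquad
h=R\,\partial_iu=\partial_iRu .
\end{equation*}
The polynomial $h$ is nonzero because $R$ is invertible, and it has nonnegative
coefficients because $u\in\mathcal{K}$. By Lemma~\ref{ratiolem} the quotients
$g_j/h$ are nondecreasing in each variable on $\R_{>0}^d$. Hence
\begin{equation*}
\iota_j:=\inf_{\R_{>0}^d}\frac{g_j}{h}
=\lim_{t\downarrow 0}\frac{g_j(t\mathbf{1})}{h(t\mathbf{1})}
\in[-\infty,\infty),\qquad j=1,2.
\end{equation*}
Now $g_1+g_2=kRu$ is nonnegative on $\R_{>0}^d$. So both limits are finite, and
$\iota_1+\iota_2\geq 0$.

Take $\zeta=-\iota_1$. Then $g_1+\zeta h$ and $g_2-\zeta h$ are nonnegative on
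$\R_{>0}^d$. A real translation of $w$ preserves stability, so the second part
of Lemma~\ref{ratiolem} shows that both have nonnegative coefficients. They
are the images under $R$ of $F_1(x,\zeta)$ and $F_2(x,-\zeta)$, which are
stable and are the two terms in \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decthm}]
The linear form $f\mapsto(Rf)(\mathbf{1})$ is positive on
$\mathcal{K}\setminus\{0\}$. Let
\begin{equation*}
S=\{u\in\mathcal{K}\mid u \text{ is stable and } (Ru)(\mathbf{1})=1\}.
\end{equation*}
This set is closed, and it is bounded because $R$ maps it into a simplex. Its
convex hull is thus a compact convex subset of a finite-dimensional space. By
Minkowski's theorem, every point of that hull is a finite convex combination of
extreme points, and these belong to $S$. It suffices to show that every extreme
point $u$ is a single term of the required form.

Let $\mu_i$ be the degree of $u$ in $x_i$. If $\mu_i\geq 1$, apply
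Lemma~\ref{splitlem}. The two terms in \eqref{split} are nonnegative multiples
of elements of $S$. Since $u$ is extreme, each of them is a multiple of $u$.
The first has degree less than $\mu_i$ in $x_i$, so it vanishes. We conclude
that there are real numbers $\zeta_i$ with
\begin{equation*}
(x_i-\zeta_i)\,\partial_iu=\mu_iu,\qquad i=1,\ldots,d
\end{equation*}
(for $\mu_i=0$ any $\zeta_i$ will do). Hence $u=c\,(x+a)^\mu$ with
$a_i=-\zeta_i$ and $c\neq 0$. By \eqref{mono},
\begin{equation*}
Ru=c\,\frac{\mu!}{\gamma!}\,(\partial^{\gamma-\mu}r)(x+a).
\end{equation*}
This polynomial has nonnegative coefficients, and its coefficient of $x^\mu$ is
$c$. So $c>0$ and $a\in\Ab(\partial^{\gamma-\mu}r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compthm}]
Necessity follows from \eqref{mono} on taking monomials for $p$. For
sufficiency we may assume that $s\neq 0$, and we choose its sign so that its
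Taylor coefficients at the points of $\Ab(s)$ are nonnegative. By P.2, each
$\partial^\mu s$ then has nonnegative Taylor coefficients at the points of
$\Ab(\partial^\mu s)$.

Let $b\in\Ab(p\boxplus r)$. After replacing $p$ by $\pm p(x+b)$ we have $b=0$
and $p\in\mathcal{K}$. Theorem~\ref{decthm} and \eqref{mono} give
\begin{equation*}
p\boxplus s=\sum_j c_j\frac{\mu_j!}{\gamma!}\,
(\partial^{\gamma-\mu_j}s)(x+a_j),
\end{equation*}
where $a_j\in\Ab(\partial^{\gamma-\mu_j}r)\subset\Ab(\partial^{\gamma-\mu_j}s)$.
Every term has nonnegative coefficients, so $0\in\Ab(p\boxplus s)$.
\end{proof}

\subsection{Submodularity and root bounds}\label{sec4.2}

\begin{proof}[Proof of Theorem~\ref{critthm}]
For $p=x^{\gamma-\mu}$ and $q=x^{\gamma-\nu}$ the inclusion \eqref{corner} is
\eqref{crit}. Conversely, assume \eqref{crit}. After translating $p$ and $q$
and changing their signs, we have to show that $p,q\in\mathcal{K}$ implies
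$-c\in\Ab(p\boxplus q\boxplus r)$.

Decompose both $p$ and $q$ by Theorem~\ref{decthm}, and apply \eqref{mono}
twice. This writes $(p\boxplus q\boxplus r)(x-c)$ as a positive combination of
polynomials
\begin{equation*}
(\partial^{\mu+\nu}r)(x+a+b-c),\qquad
a\in\Ab(\partial^\mu r),\quad b\in\Ab(\partial^\nu r).
\end{equation*}
Such a polynomial vanishes unless $\mu+\nu\leq\gamma$. In that case its nonzero
coefficients have one sign, by \eqref{crit} and P.2, and this sign is positive
because $r$ is monic. Hence $(p\boxplus q\boxplus r)(x-c)$ has nonnegative
coefficients.
\end{proof}

The next lemma is Schur's theorem \cite{schur}. We include a short proof.

\begin{lemma}\label{schurlem}
If $f$ is real-rooted of degree $n\geq 3$, then
$\lambda_1(f)+\lambda_1(f'')\leq 2\lambda_1(f')$.
\end{lemma}

\begin{proof}
If the largest zero of $f$ is multiple, then
$\lambda_1(f)=\lambda_1(f')\geq\lambda_1(f'')$ and we are done. Otherwise we
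make an increasing affine change of variable so that $\lambda_1(f)=2$ and
$\lambda_1(f')=1$. We must show that $\lambda_1(f'')\leq 0$.

Write $f=(x-2)g$. By Rolle's theorem the zeros $z_1,\ldots,z_{n-1}$ of $g$ are
less than $1$, and $f'(1)=0$ gives $\sum_j(1-z_j)^{-1}=1$. This sum has at
least two terms, so all $z_j$ are negative. Up to a constant we thus have
$g=\prod_j(1+t_jx)$, with $t_j=-1/z_j>0$ and $\sum_jt_j/(1+t_j)=1$. By the
Cauchy--Schwarz inequality,
\begin{equation*}
\Bigl(\sum_jt_j\Bigr)^2\leq
\Bigl(\sum_jt_j(1+t_j)\Bigr)\Bigl(\sum_j\frac{t_j}{1+t_j}\Bigr)
=\sum_jt_j+\sum_jt_j^2 ,
\end{equation*}
which says that $g''(0)\leq g'(0)$. The zeros of $g'$ are negative, so $g''/g'$
is positive and decreasing on $[0,\infty)$. Hence $0<g''\leq g'$ there, and
\begin{equation*}
f''=2(g'-g'')+xg''>0\qquad\text{for } x>0. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prodthm}]
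We may take the $r_i$ monic. By Lemma~\ref{schurlem} the sequence
$\lambda_1(r_i^{(j)})$, $0\leq j<\gamma_i$, is concave, so each $r_i$ satisfies
\eqref{schur}. The set $\Ab(\partial^\mu r)$ is the Cartesian product of the
sets $\Ab(r_i^{(\mu_i)})$. The $i$th factor is
$[\lambda_1(r_i^{(\mu_i)}),\infty)$ if $\mu_i<\gamma_i$, and it is $\R$ if
$\mu_i=\gamma_i$. So the $i$th coordinate of \eqref{crit} is \eqref{schur} when
$\mu_i+\nu_i<\gamma_i$, and it is trivial when $\mu_i+\nu_i=\gamma_i$.

Theorem~\ref{critthm} now gives \eqref{corner}. This implies \eqref{LR} because
$c\in\Ab(r)$, and it implies \eqref{many} by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barthm}]
We use the barrier lemmas of Marcus, Spielman and Srivastava
\cite[Section~5]{mss:two}, which state the following. Let $f$ be stable and
positive on $a+\R_{\geq 0}^d$, and let $\Phi_j^f(a)\leq 1-1/\delta$ with
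$\delta>0$. Then $g=(1-\partial_j)f$ is positive on $a+\R_{\geq 0}^d$, and
$\Phi_i^g(a+\delta e_j)\leq\Phi_i^f(a)$ for all $i$. Here $e_j$ is the $j$th
unit vector.

Choose $t_j\in[0,1)$ and put
\begin{equation*}
\alpha_j=\frac{t_j}{\varphi_j},\qquad \delta_j=\frac{\alpha_j}{1-t_j}.
\end{equation*}
After a rescaling of $x_j$, the quoted result says that applying
$1-\alpha_j\partial_j$ and moving the base point by $\delta_je_j$ preserves
both the positivity and the bounds $\Phi_i\leq\varphi_i$. (For $t_j=0$ nothing
is done.) Carrying this out for $j=1,\ldots,d$ gives
\begin{equation*}
a_l+(\delta_1,\ldots,\delta_d)\in\Ab(U_\alpha p_l),\qquad l=1,\ldots,m.
\end{equation*}
Let $f=p_1\boxplus\cdots\boxplus p_m$. By \eqref{many} with
$r=U_\alpha x^\gamma$, the set $\Ab(U_\alpha f)$ contains
$a_1+\cdots+a_m-\tau$, where
\begin{equation*}
\tau_j=(m-1)\gamma_j\alpha_j-m\delta_j
=\frac{1}{\varphi_j}\Bigl((m-1)\gamma_jt_j-\frac{mt_j}{1-t_j}\Bigr).
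\end{equation*}
The operator $U_\alpha^{-1}=\prod_j\sum_{k\geq 0}\alpha_j^k\partial_j^k$ has
nonnegative coefficients, so $\Ab(U_\alpha f)\subset\Ab(f)$ by P.2. Finally,
take $t_j=1-\sqrt{m/((m-1)\gamma_j)}$ if $(m-1)\gamma_j>m$, and $t_j=0$
otherwise. Then $\tau=\sigma$.
\end{proof}

\subsection{Counterexamples}\label{sec4.3}

\begin{proof}[Proof of Theorem~\ref{classthm}]
The case $d=1$ is contained in Theorem~\ref{prodthm}. We treat the other
degrees in turn.

{\em i. The degree $(1,1)$.}
Up to translation, the monic stable polynomials are $f_c=xy-c$ with $c\geq 0$.
One has $f_a\boxplus f_b=f_{a+b}$ and
$\Ab(f_a)+\Ab(f_b)=\Ab(f_{(\sqrt a+\sqrt b)^2})$. So \eqref{LR} reads
\begin{equation*}
\sqrt{a+b+c}+\sqrt{c}\leq\sqrt{a+c}+\sqrt{b+c},
\end{equation*}
and this holds because $c(a+b+c)\leq(a+c)(b+c)$.

{\em ii. The degree $(2,1)$.}
Let $\delta=1/20$ and $\ell(x,y)=x+\delta^2y$, and let $H(f)$ be the infimum of
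$\ell$ on $\Ab(f)$. The inclusion \eqref{LR} would imply
\begin{equation}\label{support}
H(p\boxplus q\boxplus r)+H(r)\leq H(p\boxplus r)+H(q\boxplus r).
\end{equation}
Put $P=1-\partial_x\partial_y$ and $Q=1-\frac32\partial_x^2$. The polynomials
in \eqref{example} are $p=P(x^2y)$, $q=Q(x^2y)$ and
\begin{equation*}
r=r_0:=(x^2-1)y-4(x+1).
\end{equation*}
They are stable, as their factorizations show, and convolution with $p$ or $q$
acts as $P$ or $Q$. All four polynomials in \eqref{support} have the form
\begin{equation*}
f=(x^2-\beta^2)y-A(x+\beta)-B(x-\beta),
\end{equation*}
with the following parameters:
\begin{equation*}
\begin{array}{c|cccc}
 f & r_0 & Pr_0 & Qr_0 & PQr_0\\ \hline
\beta & 1 & 1 & 2 & 2\\
A & 4 & 5 & 3 & 4\\
B & 0 & 1 & 1 & 2
\end{array}
\end{equation*}
For such an $f$,
\begin{equation}\label{region}
\Ab(f)=\Bigl\{(x,y)\Bigm| x>\beta,\;\;
y\geq\frac{A}{x-\beta}+\frac{B}{x+\beta}\Bigr\}.
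\end{equation}
The minimum of $x+\delta^2A/(x-\beta)$ over $x>\beta$ is $\beta+2\delta\sqrt A$,
so
\begin{equation*}
\beta+2\delta\sqrt{A}\leq H(f)\leq
\beta+2\delta\sqrt{A}+\frac{\delta^2B}{2\beta}.
\end{equation*}
The left-hand side of \eqref{support} is therefore at least $3+8\delta$. The
right-hand side is at most
\begin{equation*}
3+\bigl(2\sqrt5+2\sqrt3+\tfrac34\delta\bigr)\delta<3+7.98\,\delta .
\end{equation*}
Hence \eqref{support} fails.

{\em iii. The degrees $(m,n)$ with $m\geq 2$.}
Now take
\begin{align*}
p&=P(x^my^n)=x^{m-1}y^{n-1}(xy-mn),\\
q&=Q(x^my^n)=x^{m-2}y^n\bigl(x^2-\tfrac32m(m-1)\bigr),\\
r_\varepsilon&=(1+\varepsilon x)^{m-2}(1+\varepsilon y)^{n-1}r_0,
\qquad\varepsilon>0 .
\end{align*}
These are stable, $p$ and $q$ are monic, and $r_\varepsilon$ is a positive
multiple of a monic polynomial. Convolution with $p$ or $q$ still acts as $P$
or $Q$. By part ii it suffices to show that $H(Tr_\varepsilon)\to H(Tr_0)$ as
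$\varepsilon\downarrow 0$, for $T\in\{1,P,Q,PQ\}$.

At any point of $\Ab(r_0)$ all the $r_\varepsilon$ have nonnegative Taylor
coefficients. Since $Tr_\varepsilon=T(x^my^n)\boxplus r_\varepsilon$, it
follows from \eqref{add}, P.1 and P.2 that there is a point $o$ lying in
$\Ab(Tr_\varepsilon)$ for every $\varepsilon$.

Let $a\in\Ab(Tr_0)+\R_{>0}^2$, and choose $t_0>0$ with
$a+t_0\mathbf{1}\in o+\R_{>0}^2$. Then $(Tr_\varepsilon)(a+t\mathbf{1})\neq 0$
for $t\geq t_0$. For small $\varepsilon$ the same holds for $0\leq t\leq t_0$,
by uniform convergence. So $a\in\Ab(Tr_\varepsilon)$ by P.1, and this gives
$\limsup H(Tr_\varepsilon)\leq H(Tr_0)$.

For the reverse bound, note that by P.2 every limit of points of
$\Ab(Tr_\varepsilon)$ lies in $\Ab(Tr_0)$. Suppose that, along a sequence
$\varepsilon\downarrow 0$, there are $a_\varepsilon\in\Ab(Tr_\varepsilon)$ with
$\ell(a_\varepsilon)\leq H(Tr_0)-\eta$ for a fixed $\eta>0$. These points can
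have no bounded subsequence. So, along a subsequence,
$(a_\varepsilon-o)/|a_\varepsilon-o|$ tends to a unit vector $v$ with
$\ell(v)\leq 0$, and by convexity $o+tv\in\Ab(Tr_0)$ for all $t>0$. The set
\eqref{region} lies in the positive quadrant, so $v$ has nonnegative entries.
Then $\ell(v)>0$, a contradiction.

{\em iv. The degree $(1,1,1)$.}
For $f\in\cP_{(2,1)}$ let $\tilde f(x_1,x_2,y)$ be its polarization, obtained
by replacing $x^2$ with $x_1x_2$ and $x$ with $(x_1+x_2)/2$. Polarization
preserves stability, by the Grace--Walsh--Szeg\H{o} theorem (see
\cite{wagner}). It takes $\partial_x$ to $\partial_1+\partial_2$ and $x^2y$ to
$x_1x_2y$, so it respects convolutions. The set $\Ab(\tilde f)$ is convex and
symmetric in $x_1,x_2$, and by P.1 it contains $(x,x,y)$ iff $(x,y)\in\Ab(f)$.
Hence the infimum of $(x_1+x_2)/2+\delta^2y$ on $\Ab(\tilde f)$ equals $H(f)$.
By part ii, the polarizations of the polynomials \eqref{example} violate
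\eqref{LR}.

{\em v. The remaining degrees.}
If $d\geq 2$ and $\gamma\neq(1,1)$, then after reordering $\gamma$ begins
either with a pair $(m,n)$ with $m\geq 2$ or with $(1,1,1)$. Take a
counterexample in these variables, and multiply each of $p,q,r$ by
$x_j^{\gamma_j}$ for every other variable $x_j$. This replaces each set in
\eqref{LR} by its product with an orthant, so \eqref{LR} still fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hornthm}]
Write $\bar f$ for the mean of the zeros of $f$, and put
$b(f)=\lambda_{n-1}(f)+\lambda_n(f)$ and $h=\lfloor n/2\rfloor$. Means add
under convolution.

We use the theorem of Borcea and Br\"and\'en \cite{bor-bra:major} (see also
\cite[Section~1.1]{lea-ryd}) that convolution with a real-rooted polynomial of
degree $n$ preserves the majorization order on zeros. The zeros of $q$ majorize
those of $(x-\bar q)^n$. Convolving both polynomials with $p\boxplus r$ gives
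\begin{equation*}
b(p\boxplus q\boxplus r)\leq b(p\boxplus r)+2\bar q .
\end{equation*}
Clearly $b(r)\leq 2\bar r$. Moreover, for $f=q\boxplus r$ we have
\begin{equation*}
n(\bar q+\bar r)\leq h\lambda_1(f)+(n-h)\lambda_{h+1}(f)
\leq\frac n2\bigl(\lambda_1(f)+\lambda_{h+1}(f)\bigr).
\end{equation*}
Together these three inequalities show that $(I,L,J,K)$ is valid.

Now let $A=\operatorname{diag}(1,\ldots,1,0,0)$ and
$B=\operatorname{diag}(0,\ldots,0,1,1)$, so that $A+B$ is the identity. Since
$h+1\geq 3$, we have
\begin{equation*}
\sum_{i\in I}\lambda_i(A+B)=2>1=
\sum_{j\in J}\lambda_j(A)+\sum_{k\in K}\lambda_k(B).
\end{equation*}
Hence $(I,J,K)$ is not a Horn triple.
\end{proof}

\section*{Appendix: Properties of the region above the roots}
Properties P.1 and P.2 are standard (cf.\ \cite[Section~3]{lea-ryd}). We verify
them here for the definition \eqref{ab}, under which $f$ may vanish at a point
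of $\Ab(f)$. Let $f\neq 0$ be stable of total degree $N$.

The top homogeneous part $f_N=\lim_{t\to\infty}t^{-N}f(tx)$ is stable and
nonzero, so $f_N(e)=\mathrm{i}^{-N}f_N(\mathrm{i}e)\neq 0$ for
$e\in\R_{>0}^d$. The restrictions of $f$ and $f_N$ to real lines with direction
$e$ are real-rooted. So the homogenization $F(x,s)=s^Nf(x/s)$ is hyperbolic in
the direction $(\mathbf{1},0)$. By G\aa rding's theorem \cite{garding}, the
component $\Gamma$ of $\{F\neq 0\}$ containing $(\mathbf{1},0)$ is an open
convex cone, with closure
\begin{equation*}
\overline\Gamma=\{\xi\in\R^{d+1}\mid F(\xi+t(\mathbf{1},0))\neq 0
\text{ for all } t>0\}.
\end{equation*}
The cone $\Gamma$ contains the connected set $\R_{>0}^d\times\{0\}$, and
$\overline\Gamma+\Gamma\subset\Gamma$. It follows that
\begin{equation*}
\Ab(f)=\{a\mid(a,1)\in\overline\Gamma\}.
\end{equation*}
This set is nonempty, since $(\mathbf{1},s)\in\Gamma$ for small $s>0$. This
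proves P.1.

In P.2 the condition on the Taylor coefficients is evidently sufficient. For
the converse, let $a\in\Ab(f)$ and $O=a+\R_{>0}^d$, and assume that $f>0$ on
$O$. It is enough to show that each $\partial_if$ is either identically zero or
positive on $O$. By induction, all derivatives of $f$ are then nonnegative on
$O$, and hence at $a$.

For $x\in O$ the polynomial $t\mapsto f(x+te_i)$ has only negative real zeros,
so $\partial_if/f\geq 0$ on $O$. Factoring $f$ in its $i$th variable also shows
that $\operatorname{Im}(\partial_if/f)\leq 0$ on $\mathbb{H}^d$. The first-order
expansion used in Lemma~\ref{ratiolem} then shows that $\partial_if/f$ is
nonincreasing in each variable on $O$. If it vanishes at some $x\in O$, it
therefore vanishes on $x+\R_{>0}^d$, and $\partial_if$ is identically zero.

Finally, the sign in P.2 is independent of $a$ because any two translates of
$\R_{>0}^d$ intersect.

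\bibliographystyle{amsplain}

\begin{thebibliography}{MSS3}

\bibitem[BB1]{bor-bra:lee-yang} J. Borcea and P. Br\"and\'en,
{\em The Lee-Yang and P\'olya-Schur programs. I. Linear operators preserving
stability}, Invent. Math. {\bf 177} (2009), 541--569.

\bibitem[BB2]{bor-bra:major} \bysame,
{\em Hyperbolicity preservers and majorization},
C. R. Math. Acad. Sci. Paris {\bf 348} (2010), 843--846.

\bibitem[G]{garding} L. G\aa rding,
{\em An inequality for hyperbolic polynomials},
J. Math. Mech. {\bf 8} (1959), 957--965.

\bibitem[GSS]{gar-sri-sti} J. Garza-Vargas, N. Srivastava, and Z. Stier,
{\em Finite free information inequalities}, arXiv:2602.15822, 2026.

\bibitem[KSY]{kun-spi-yu} D. Kunisky, D. A. Spielman, and X. Yu,
{\em Inequalities for rank-two permanents and finite free convolutions},
arXiv:2608.28520, 2026.

\bibitem[LRa]{lea-rav} J. Leake and M. Ravichandran,
{\em Mixed determinants and the Kadison-Singer problem},
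Math. Ann. {\bf 377} (2020), 511--541.

\bibitem[LRy]{lea-ryd} J. Leake and N. Ryder,
{\em On the further structure of the finite free convolutions},
arXiv:1811.06382, 2018.

\bibitem[MSS1]{mss:two} A. W. Marcus, D. A. Spielman, and N. Srivastava,
{\em Interlacing families II: Mixed characteristic polynomials and the
Kadison-Singer problem}, Ann. of Math. {\bf 182} (2015), 327--350.

\bibitem[MSS2]{mss:four} \bysame,
{\em Interlacing families IV: Bipartite Ramanujan graphs of all sizes},
SIAM J. Comput. {\bf 47} (2018), 2488--2509.

\bibitem[MSS3]{mss:finite} \bysame,
{\em Finite free convolutions of polynomials},
Probab. Theory Related Fields {\bf 182} (2022), 807--848.

\bibitem[S]{schur} I. Schur,
{\em Zwei S\"atze \"uber algebraische Gleichungen mit lauter reellen Wurzeln},
J. Reine Angew. Math. {\bf 144} (1914), 75--88.

\bibitem[Wag]{wagner} D. G. Wagner,
{\em Multivariate stable polynomials: theory and applications},
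Bull. Amer. Math. Soc. {\bf 48} (2011), 53--84.

\bibitem[Wal]{walsh} J. L. Walsh,
{\em On the location of the roots of certain types of polynomials},
Trans. Amer. Math. Soc. {\bf 24} (1922), 163--180.

\end{thebibliography}

\end{document}
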